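\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\TExt}{\widehat{\mathrm{Ext}}{}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Deformation rings for tame blocks]{A uniform computation of universal deformation rings for tame blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a block of infinite tame representation type of a finite group $G$ over an algebraically closed field $k$. Bleher, Llosent and Schaefer determined the universal deformation rings of the $B$-modules with endomorphism ring $k$ by working through $24$ families of basic algebras. We prove their theorem without using the quivers, relations or decomposition matrices of these families, and without listing any modules. A tilting complex turns the module into a simple one, and a cohomology class of degree $4$ shows that the torsion in the deformation ring has length at most one.
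\end{abstract}

\maketitle


\section{Introduction}
\label{s:intro}

Let $G$ be a finite group, let $k$ be an algebraically closed field of characteristic $p>0$, and write $W$ for its ring of Witt vectors. By a theorem of Green \cite{green}, a $kG$-module $V$ lifts to $W$ if $\Ext^2_{kG}(V,V)=0$. Deformation theory describes the lifts of $V$ over all complete local Noetherian rings with residue field $k$. When the stable endomorphisms of $V$ are scalars, these lifts are classified by a universal deformation ring $R(G,V)$ \cite[Prop. 2.1]{bc}. Such rings are also the finite levels of the deformation rings of profinite groups that occur in number theory \cite{dsl,mazur}.

Bleher and Chinburg computed $R(G,V)$ for cyclic blocks, and they asked whether it is always a subquotient of $WD$, where $D$ is a defect group of the block of $V$ \cite[Question 1.1]{bc}. Several classes of tame blocks were then treated in \cite{klein,dihedral,quaternion,twosimple}. In \cite{gendec}, Bleher used generalized decomposition numbers to deal with the modules attached to characters of height $1$. Building on this, Bleher, Llosent and Schaefer \cite[Thm. 1.1]{bls} obtained the following theorem. We state it for $p=2$, the only characteristic in which blocks of infinite tame type exist.

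\begin{thm}
\label{thm:main}
Let $B$ be a block of $kG$ of infinite tame representation type, with a defect group $D$ of order $2^n$. Let $V$ be a $B$-module with $\End_{kG}(V)\cong k$, and put $d^1(V)=\dim_k\Ext^1_{kG}(V,V)$. Then $d^1(V)\le 2$.
\begin{enumerate}
\item[(i)] If $d^1(V)=0$, then $R(G,V)$ is isomorphic to $W$ or to $k$.
\item[(ii)] If $d^1(V)=1$, then $R(G,V)$ is isomorphic to
  \begin{enumerate}
  \item[(a)] $W[[t]]/(t^2-2\mu t)$ with $0\neq\mu\in W$, or
  \item[(b)] $W[[t]]/(t^2,2t)$, or
  \item[(c)] $W[[t]]/(q_n(t))$ or $W[[t]]/(t\,q_n(t),2\,q_n(t))$, where $n\ge 4$ and $q_n(t)\in W[t]$ is the monic polynomial of degree $2^{n-2}-1$ attached to $D$ in Definition~$\ref{def:qn}$.
  \end{enumerate}
\item[(iii)] If $d^1(V)=2$, then $R(G,V)\cong W[[t_1,t_2]]/(t_1^2-2t_1,t_2^2-2t_2)$.
\end{enumerate}
Each of these rings is isomorphic to a subquotient algebra of $WD$.
\end{thm}

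The proof in \cite{bls} starts from Erdmann's classification \cite{erdmann}, which leaves $24$ families of non-local basic algebras. For each family one lists the modules $V$, finds their self-extensions, decides which of them are connected with $3$-tubes, and consults the decomposition matrix. Part (ii)(c) is taken from \cite{gendec}, which rests on the same classification.

We give one argument for all non-local blocks, and it uses no earlier computation of their deformation rings. It has three steps. First, a derived equivalence over $W$ takes $V$ to a simple module. It follows that $R=R(G,V)$ is generated by one element and is spanned by traces. Second, the $W$-torsion of $R$ has length at most one. This comes from a general statement about $B$-modules without self-extensions (Proposition \ref{prop:rigid}). Hence $R$ is $W[[t]]/(q)$ or $W[[t]]/(tq,2q)$, where $q$ has one root for each ordinary irreducible character that reduces to the Brauer character of $V$. Third, we read off $q$ from the character theory of Brauer and Olsson. From the classification of tame algebras we need only one property of the \emph{local} ones. The module-by-module lists of \cite{bls} play no role, and we do not reprove them.

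Several ideas come from earlier work. The treatment of local blocks is that of \cite{bls}. The polynomial $q_n$, its link with generalized decomposition numbers and with $WD$, and the idea of detecting torsion by the failure of the universal mod $2$ deformation to lift modulo $4$ are due to Bleher \cite{dihedral,gendec}. Modules with Klein four vertices appear there as the ends of $3$-tubes. The finiteness statement in the proof of Proposition \ref{prop:simple} is due to Eisele, Janssens and Raedschelders \cite{ejr}; we modify their argument so that only local algebras enter. Derived equivalences were applied to deformation rings in \cite{derived} and to lifts of tame blocks in \cite{eisele}. Quotients by idempotent ideals occur as deformation rings in \cite{dw}. Lemma \ref{lem:vertex} adapts Benson's argument for modules whose variety is a line \cite{line}, and Lemma \ref{lem:detect} combines the stable element method of Cartan and Eilenberg with Carlson's modules $L_\zeta$.

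Section \ref{s:prelim} recalls deformations and tilting complexes. Section \ref{s:tame} settles local blocks and states the results of Brauer and Olsson. The three steps above occupy Sections \ref{s:endo}, \ref{s:rigid} and \ref{s:udr}. Theorem \ref{thm:detail} is a more precise form of Theorem \ref{thm:main} for non-local blocks.


\section{Preliminaries}
\label{s:prelim}

All modules are finitely generated. Let $K$ be the fraction field of $W$, with algebraic closure $\overline K$. For standard facts on blocks and on group cohomology we refer to \cite{alperin,benson}.

Let $\hat{\mathcal C}$ denote the category of complete local commutative Noetherian $W$-algebras with residue field $k$. A \emph{lift} of a $kG$-module $V$ over $A\in\hat{\mathcal C}$ is an $A$-free $AG$-module $U$ together with an isomorphism $k\otimes_AU\cong V$. A \emph{deformation} is an isomorphism class of lifts. If $\End_{kG}(V)\cong k$, the functor of deformations is represented by $R=R(G,V)$. Writing $\m$ for the maximal ideal of $R$, we have
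\begin{equation}
\label{eq:tangent}
d^1(V)=\dim_k\,\m/(\m^2+pR)
\end{equation}
(see \cite{mazur}). Lifts of modules for other $W$-algebras are defined in the same way.

Let $B$ be a block of $kG$, let $\hat B$ be the corresponding block of $WG$, and let $\overline T$ be a basic tilting complex for $B$. We use the following results of Rickard \cite{rickard1,rickard2}. The complex $\overline T$ lifts to a tilting complex $T$ for $\hat B$. The algebra $\Gamma=\End(T)^{\mathrm{op}}$ is free of finite rank over $W$, and $\overline\Gamma=\Gamma/p\Gamma$ is $\End(\overline T)^{\mathrm{op}}$. This basic algebra is indecomposable and symmetric, is stably equivalent to $B$, and has as many simple modules as $B$. For each commutative Noetherian $W$-algebra $A$ there is an equivalence
$$F=\mathrm{RHom}_{\hat B}(T,-):\ D^-(A\otimes_W\hat B)\longrightarrow D^-(A\otimes_W\Gamma),$$
and these equivalences commute with restriction and derived extension of scalars. We note two consequences.

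First, let $A\in\hat{\mathcal C}$. Minimal free resolutions over $A$ show that a complex $C$ on either side is isomorphic to an $A$-free module exactly when $k\otimes_A^{\mathbf L}C$ has cohomology only in degree $0$. Therefore, if $M$ is a $B$-module and $F(M)$ is a module, then
\begin{equation}
\label{eq:lifts}
\mbox{$F$ identifies the deformations of $M$ and of $F(M)$, naturally in $A$.}
\end{equation}

Second, write $T=\bigoplus_iT_i$ with $T_i$ indecomposable, and let $e_i\in\Gamma$ be the corresponding idempotents. Let $L_\chi$ be the simple $\overline KG$-module affording $\chi\in\Irr(B)$. Over $\overline K$ both algebras are semisimple, so $F(L_\chi)$ is a shift of a simple module $S_\chi$. Hence
\begin{equation}
\label{eq:euler}
\dim e_iS_\chi=|\langle T_i,\chi\rangle|,
\end{equation}
where $\langle T_i,\chi\rangle$ is the Euler characteristic of the complex $\Hom_{\hat B}(T_i,L_\chi)$. This number is the usual pairing of the class $[T_i]\in K_0(\mathrm{proj}\,B)$ with the restriction $\chi^\circ$ of $\chi$ to the $p$-regular elements.


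\section{Tame blocks}
\label{s:tame}

The following is in force from now on.

\begin{hypo}
\label{hyp}
The block $B$ of $kG$ has infinite tame representation type. Equivalently, $p=2$ and a defect group $D$ of $B$ is dihedral (possibly a Klein four group), semidihedral or generalized quaternion \cite{erdmann}. We write $|D|=2^n$ and fix $\sigma\in D$ of order $2^{n-1}$.
\end{hypo}

In such a group, $D/[D,D]$ is a Klein four group, every element outside $\langle\sigma\rangle$ has order at most $4$, and every Klein four subgroup is its own centralizer.

We call $B$ \emph{local} if it has only one simple module. This case is handled as in \cite{bls}.

\begin{lemma}
\label{lem:local}
If $B$ is local and $V$ is a $B$-module with $\End_{kG}(V)\cong k$, then
$$R(G,V)\cong W[D/[D,D]]\cong W[[t_1,t_2]]/(t_1^2-2t_1,t_2^2-2t_2).$$
\end{lemma}

\begin{proof}
By \cite{brauer4,brauer,olsson}, a local tame block is nilpotent, so $\hat B$ is Morita equivalent to $WD$ \cite{puig}. By (\ref{eq:lifts}) we may assume $G=D$. Every non-zero $kD$-module has an endomorphism with image $k$, so $V=k$. Its deformations over $A$ are the homomorphisms $D\to A^\times$, and these are classified by $W[D/[D,D]]$.
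\end{proof}

\begin{dfn}
\label{def:qn}
For $n\ge4$, put
$$q_n(t)=\prod_{\psi\in\Irr(D),\ \psi(1)=2}(t-\psi(\sigma))\ \in W[t].$$
We call $\chi\in\Irr(B)$ \emph{exceptional} if $n\ge4$ and $\chi$ has height $1$.
\end{dfn}

Let $\xi$ be a primitive $2^{n-1}$-th root of unity. The roots of $q_n$ are the numbers $\xi^j+\xi^{-j}$ with $\xi^j\ne\pm1$, except that for semidihedral $D$ they are $\xi^j+(-1)^j\xi^{-j}$. So $q_n$ has degree $2^{n-2}-1$, its roots are distinct non-units different from $\pm2$, and one of them is $\sqrt2$ or $\sqrt{-2}$.

For a $2$-element $y\in G$, the generalized decomposition numbers are defined by $\chi(yh)=\sum_\varphi d^y_{\chi\varphi}\,\varphi(h)$. Here $h$ runs over the $2$-regular elements of $C_G(y)$, and $\varphi$ over its irreducible Brauer characters. We need the following part of the results of Brauer \cite{brauer4,brauer} and Olsson \cite[Sect. 4]{olsson}.

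\begin{thm}[Brauer, Olsson]
\label{thm:bo}
Assume Hypothesis $\ref{hyp}$.
\begin{enumerate}
\item[(a)] If $\chi\in\Irr(B)$ is not exceptional, then $\chi$ takes its values in $W$ and has height at most $n-2$. Moreover, $d^y_{\chi\varphi}\in\{0,\pm1\}$ whenever $y$ has order at least $4$.
\item[(b)] If $n\ge4$, there are $2^{n-2}-1$ exceptional characters, and they agree on $2$-regular elements. For a suitable $\varphi$, their numbers $d^\sigma_{\chi\varphi}$ are the roots of $q_n$, each taken once.
\end{enumerate}
\end{thm}


\section{Modules with endomorphism ring $k$}
\label{s:endo}

In this section $B$ is \textbf{non-local}, and $V$ is a $B$-module with $\End_{kG}(V)\cong k$. For every tilting complex, the algebra $\overline\Gamma$ of Section \ref{s:prelim} is tame, because stable equivalences preserve the representation type \cite{krause}.

\begin{prop}
\label{prop:simple}
There is a basic tilting complex $\overline T$ for $B$ such that $F(V)$ is a simple $\overline\Gamma$-module.
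\end{prop}

\begin{proof}
We use two general facts about a symmetric algebra. A two-term tilting complex is determined by its class in the Grothendieck group \cite[Thm. 5.5]{air}. If there are only finitely many basic two-term tilting complexes, then every module with endomorphism ring $k$ is sent to a simple module by one of them (combine \cite[Thm. 3.8]{dij} with the bijection in \cite{asai} between left finite semibricks and two-term simple-minded collections).

So it suffices to show that only finitely many classes $[T_i]$ occur as $\overline T$ varies. The numbers $\langle T_i,\chi\rangle$ determine $[T_i]$, since the decomposition matrix has full rank. By (\ref{eq:euler}), it is enough to prove that $d=\dim e_iS_\chi$ is at most $2$.

Put $\Delta=e_i\Gamma e_i$. As $e_iS_\chi$ is zero or simple, $\overline K\otimes_W\Delta$ maps onto the algebra of $d\times d$ matrices. The algebra $\overline\Delta=e_i\overline\Gamma e_i$ is local, symmetric and not wild. Such an algebra either has dimension at most $4$, or its radical $J$ is generated by elements $x,y$ (possibly zero) with
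$$xy,\,yx\in J^3\qquad\mbox{or}\qquad x^2,\,y^2\in J^3$$
(see \cite{ringel} and \cite[Thm. III.1]{erdmann}). If the dimension is at most $4$, then $d\le2$. Otherwise put $c=x+y$. Modulo $J^{j+1}$, at most two words of length $j\ge1$ in $x,y$ survive, and they are congruent to $c^{j-1}x$ and $c^{j-1}y=c^j-c^{j-1}x$. Thus $\overline\Delta=k[c]+k[c]x$. After lifting $c$ and $x$, Nakayama's lemma gives $\Delta=W[c]+W[c]x$. The Cayley--Hamilton theorem now yields $d^2\le2d$.
\end{proof}

Write $R=R(G,V)$. Let $U$ be the universal lift of $V$, and let $\theta:WG\to R$ be its trace. Put
$$\X=\{\chi\in\Irr(B)\mid \chi^\circ\mbox{ is the Brauer character of }V\}$$
and $R[2]=\{s\in R\mid 2s=0\}$.

\begin{prop}
\label{prop:ring}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The ring $R$ is finite over $W$ and is generated by one element as a $W$-algebra.
\item[(b)] The elements $\theta(g)$, $g\in G$, span $R$ over $W$.
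\item[(c)] The algebra $\overline K\otimes_WR$ is semisimple, and $\alpha\mapsto\alpha\circ\theta$ is a bijection from the set of $W$-algebra homomorphisms $R\to\overline K$ onto $\X$.
\item[(d)] The $kG$-module $M=U/2U$ is indecomposable, $\Ext^1_{kG}(M,M)=0$, and
$$\dim_kR[2]\le\dim_k\Ext^2_{kG}(M,M).$$
If $M$ has a lift over $W$, then $R$ is free over $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\overline T$ as in Proposition \ref{prop:simple}. The module $S=F(V)$ is one-dimensional. Let $e$ be the idempotent $e_i$ with $eS=S$, and put $I=\Gamma(1-e)\Gamma$.

(a) The quiver of $\overline\Gamma$ is connected and has more than one vertex. If there were two loops at $e$, a component of the separated quiver would properly contain the Kronecker quiver, and $\overline\Gamma$ would be wild. So there is at most one loop, and $\Gamma/(I+2\Gamma)\cong k[t]/(t^r)$ for some $r\ge1$. By Nakayama's lemma, $\Gamma/I$ is generated by one element over $W$. In particular it lies in $\hat{\mathcal C}$.

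A deformation of $S$ over $A$ is a $W$-algebra homomorphism $\Gamma\to A$ lifting the action on $S$. Such a map kills the idempotent $1-e$. By (\ref{eq:lifts}), we may therefore identify
$$R=\Gamma/I\qquad\mbox{and}\qquad F(U)=R.$$

(b) Represent $\gamma\in\Gamma$ by a chain map $T\to T$. It acts on $\Hom_{\hat B}(T,U)$, a bounded complex of free $R$-modules whose only cohomology is $R$, in degree $0$. So the image of $\gamma$ in $R$ is the alternating sum of its traces on the terms of this complex. An endomorphism of a projective $\hat B$-module $P$, extended by zero to a free module, is given by a matrix $(b_{ij})$ over $\hat B$. Its trace on $\Hom_{\hat B}(P,U)$ is $\sum_i\theta(b_{ii})$. Hence $\theta$ is surjective.

(c) The algebra $\overline K\otimes_WR$ is a quotient of the semisimple algebra $\overline K\otimes_W\Gamma$. Given $\alpha$, the functor $F$ sends $\overline K\otimes_{R,\alpha}U$ to a one-dimensional module. So $\alpha\circ\theta$ is irreducible, and it lies in $\X$. By (b) it determines $\alpha$. Conversely, if $\chi\in\X$, then (\ref{eq:euler}) gives $\dim e_iS_\chi=\dim e_iS$ for all $i$. Thus $S_\chi$ is given by some $\alpha:R\to\overline K$, and then $\overline K\otimes_{R,\alpha}U\cong L_\chi$.

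(d) We have $F(M)=\overline R$, where $\overline R=R/2R\cong k[t]/(t^r)$. So we may compute over $\overline\Gamma$. The endomorphism ring of $M$ is the local ring $\overline R$. Multiplication by $2$ on $0\to I\to\Gamma\to R\to0$ gives exact sequences
$$0\to R[2]\to I/2I\to\overline I\to0,\qquad 0\to\overline I\to\overline\Gamma\to\overline R\to0.$$
The left module $I$ is generated by $(1-e)I$, while $(1-e)\overline R=0$. Hence neither $I/2I$ nor $\overline I$ has a non-zero map to $\overline R$. It follows that $\Ext^1_{\overline\Gamma}(\overline R,\overline R)=0$ and that
$$\Hom_{\overline R}(R[2],\overline R)\hookrightarrow\Ext^1_{\overline\Gamma}(\overline I,\overline R)\cong\Ext^2_{\overline\Gamma}(\overline R,\overline R).$$
The left side has dimension $\dim_kR[2]$, since $\overline R$ is self-injective.

If $M$ lifts over $W$, then $\overline R$ lifts to a $\Gamma$-lattice of rank $r$ by (\ref{eq:lifts}). By Nakayama's lemma this lattice is cyclic and is killed by $1-e$, so it is a quotient of $R$. As the $W$-module $R$ has $r$ generators, it is free.
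\end{proof}


\section{Modules without self-extensions}
\label{s:rigid}

This section is independent of Section \ref{s:endo}, and $B$ may be local. Its purpose is the following result.

\begin{prop}
\label{prop:rigid}
Assume Hypothesis $\ref{hyp}$. Let $M$ be an indecomposable $B$-module with $\Ext^1_{kG}(M,M)=0$ which has no lift over $W$. Then $M$ has no lift over $W/4W$, the space $\Ext^2_{kG}(M,M)$ has dimension at most $1$, and $|G|_2$ divides $2\dim_kM$.
\end{prop}

We first recall the modules for a Klein four group $E$ (see \cite{benson}). For $0\ne a\in H^1(E,k)$ and $m\ge1$, let $Y_{a,m}$ be the kernel of the map $\Omega^mk\to k$ representing $a^m$. It has dimension $2m$, and $\Omega Y_{a,m}\cong Y_{a,m}$. The indecomposable $kE$-modules are $kE$, the $\Omega^ik$ with $i\in\mathbb Z$, and the $Y_{a,m}$, where $a$ is taken up to scalars. If $a$ and $b$ are linearly independent, then $\TExt^*_{kE}(Y_{a,m},Y_{b,l})=0$, and $b$ acts invertibly on $\TExt^*_{kE}(Y_{a,m},Y_{a,m})$.

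Call $Y_{a,m}$ \emph{irrational} if $a$ is not a multiple of a class in $H^1(E,\mathbb F_2)$. The irrational modules are exactly the non-projective indecomposable modules that are free over every subgroup of order $2$. An involution in $\mathrm{Aut}(E)$ fixes only one line in $H^1(E,k)$, and this line is defined over $\mathbb F_2$. So no such involution fixes an irrational module.

A non-zero class in $H^1(E,\mathbb F_2)$ lifts to a class with coefficients in the corresponding sign representation over $W$. Hence its square lifts to $H^2(E,W)$, and so does $a^2$ for every $a\in H^1(E,k)$. Whenever $a^m$ lifts to a map from $\Omega^mW$ to a lattice of rank one, the kernel of that map is a lift of $Y_{a,m}$. The modules $kE$ and $\Omega^ik$ also lift. Therefore:
\begin{equation}
\label{eq:klein}
\parbox{0.8\textwidth}{An indecomposable $kE$-module with no lift over $W$ is an irrational module $Y_{a,m}$ with $m$ odd.}
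\end{equation}

\begin{lemma}
\label{lem:vertex}
Let $M$ be an indecomposable $B$-module, and let $E\le D$ be a Klein four group. Suppose that $M|_E$ has an irrational direct summand $Y$.
\begin{enumerate}
\item[(a)] The module $M$ is a direct summand of $\Ind_E^GY$.
\item[(b)] For $H=E$ or $H=E\rtimes\mathbb Z/3\cong A_4$, there is an indecomposable $kH$-module $M_0$ such that $M_0|_E$ is a sum of copies of $Y$ and $\Ext^i_{kG}(M,M)\cong\Ext^i_{kH}(M_0,M_0)$ for all $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the stabilizer of the isomorphism class of $Y$ in $N_G(E)$. Then $N/C_G(E)$ has odd order. Since Klein four subgroups of $D$ are self-centralizing,
\begin{equation}
\label{eq:meet}
N\cap{}^gD=E\qquad\mbox{whenever $g\in G$ and $E\le{}^gD$.}
\end{equation}
Choose an indecomposable summand $M'$ of $M|_N$ such that $Y$ is a summand of $M'|_E$. By Mackey's formula, $M'$ is projective relative to some $N\cap{}^gD$. This group contains $E$, because $Y$ has vertex $E$ and $E$ is normal in $N$. By (\ref{eq:meet}), $M'$ has vertex $E$. Hence $M'$ is a summand of $\Ind_E^NY$, and $M'|_E$ is a sum of copies of $Y$.

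Write $(\Ind_N^GM')|_N=M'\oplus M''$, where $M''$ comes from the cosets other than $N$. Then $M''|_E$ is a summand of a sum of modules $\Ind_{E\cap{}^gE}^E({}^gY)$ with $g\notin N$. Such a module is free if $g\notin N_G(E)$. Otherwise it is irrational, and it belongs to a different line in $H^1(E,k)$ than $Y$. So $\TExt^*_{kE}(Y,M'')=0$, and therefore $\TExt^*_{kN}(M',M'')=0$. By adjunction, taking the $(M',M')$-component is an isomorphism
\begin{equation}
\label{eq:green}
\TExt^*_{kG}(\Ind_N^GM',\Ind_N^GM')\cong\TExt^*_{kN}(M',M').
\end{equation}
The inclusion $M'\to M$ and the projection $M\to M'$ induce maps $\Ind_N^GM'\to M\to\Ind_N^GM'$. Their composite corresponds to the identity under (\ref{eq:green}). As $M$ is indecomposable, it is stably isomorphic to $\Ind_N^GM'$. This proves (a).

Since $C_G(E)\le N$, the block of $N$ containing $M'$ has Brauer correspondent $B$, and so its defect groups lie in conjugates of $D$ \cite[Sect. 14]{alperin}. By (\ref{eq:meet}), its defect group is $E$. A block with normal Klein four defect group $E$ has source algebra $kE$ or $kA_4$, as an interior $E$-algebra \cite[Thm. 6.14.1]{linckelmann}. Let $M_0$ be the module for the source algebra that corresponds to $M'$. Then $M_0|_E$ is a summand of $M'|_E$, and (b) follows from (\ref{eq:green}).
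\end{proof}

The next lemma provides a substitute for the periodicity class of a quaternion group.

\begin{lemma}
\label{lem:zeta}
There is a class $\zeta\in H^4(D,\mathbb Z)$ with the following properties.
\begin{enumerate}
\item[(a)] Its restriction to every subgroup of order $2$ is non-zero.
\item[(b)] If $f_1,f_2:Q\to D$ are injective homomorphisms, then $f_2^*\zeta=j^2f_1^*\zeta$ for some odd integer $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be a faithful complex representation of $D$ of degree $2$, and put $\rho=\psi\oplus\det\psi$. Let $\zeta$ be the second Chern class $c_2(\rho)$. As $\det\rho=1$, every involution has eigenvalues $1,-1,-1$. This gives (a). An element of order $4$ is not central, and its square is the central involution. So its eigenvalues are $1,i,-i$.

The elements of $Q$ of order at least $8$ are mapped into $\langle\sigma\rangle$ by both $f_1$ and $f_2$. They therefore generate a cyclic group, on which $f_2(g)=f_1(g)^j$ for some odd $j$. On elements of order at most $4$, the character of $\rho$ depends only on the order. Thus $\rho(f_2(g))$ and $\rho(f_1(g)^j)$ have the same trace for all $g\in Q$. In other words, $\rho f_2$ is obtained from $\rho f_1$ by the $j$-th Adams operation. By the splitting principle, this operation multiplies $c_2$ by $j^2$.
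\end{proof}

\begin{lemma}
\label{lem:detect}
Let $X$ be a relatively $D$-projective $(W/4W)G$-module such that $\hat H^{-2}(G,X)=0$.
\begin{enumerate}
\item[(a)] We have $2H^2(G,X)=0$.
\item[(b)] If $X$ is a $kG$-module, then every non-zero class in $H^2(G,X)$ has non-zero restriction to some Klein four subgroup of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for $x\in H^2(G,X)$,
\begin{equation}
\label{eq:key}
\res^G_Dx\in\zeta\cdot\hat H^{-2}(D,X)\quad\mbox{implies}\quad x=0.
\end{equation}
Write the identity of $X$ as the relative trace of $\alpha\in\End_D(X)$, so that $x=\tr_D^G(\alpha_*\res^G_Dx)$. In particular $\res^G_D$ is injective. By assumption, $\alpha_*\res^G_Dx=\zeta y$ for some $y\in\hat H^{-2}(D,X)$. Since $j^2\equiv1\bmod4$ for odd $j$, Lemma \ref{lem:zeta}(b) shows that $\zeta$ and ${}^g\zeta$ act in the same way on $\hat H^*(D\cap{}^gD,X)$. Mackey's formula now gives
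$$\res^G_Dx=\res^G_D\tr_D^G(\zeta y)=\zeta\cdot\res^G_D\tr_D^G(y).$$
This is zero because $\tr_D^G(y)\in\hat H^{-2}(G,X)$. So (\ref{eq:key}) holds.

(a) Put $C=\langle\sigma\rangle$. By Lemma \ref{lem:zeta}(a), $\zeta$ restricts to a generator of $H^4(C,\mathbb Z)$, so it acts invertibly on $\hat H^*(C,X)$. Given $x\in H^2(G,X)$, write $\res^G_Cx=\zeta z$. Then
$$\res^G_D(2x)=\tr_C^D(\zeta z)=\zeta\cdot\tr_C^D(z),$$
and $2x=0$ by (\ref{eq:key}).

(b) Let $L$ be the kernel of the map of $kD$-modules $\Omega^4k\to k$ representing $\zeta$ modulo $2$. By Lemma \ref{lem:zeta}(a), $L$ is free over every subgroup of order $2$. By Chouinard's theorem, each non-projective indecomposable summand of $L$ remains non-projective on some Klein four subgroup $E$. It then has an irrational summand on $E$, so it is relatively $E$-projective by Lemma \ref{lem:vertex}(a), applied to the block $kD$. Consequently, a class in $H^3(D,L\otimes X)$ is zero if it vanishes on all Klein four subgroups. Consider the exact sequence
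$$\hat H^{-2}(D,X)\xrightarrow{\ \zeta\ }H^2(D,X)\xrightarrow{\ \delta\ }H^3(D,L\otimes X).$$
If $x$ vanishes on all Klein four subgroups of $D$, so does $\delta(\res^G_Dx)$. Hence $\delta(\res^G_Dx)=0$, and $x=0$ by (\ref{eq:key}).
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:rigid}$]
Put $X=\End_k(M)$. Then $H^1(G,X)=0$, and Tate duality gives $\hat H^{-2}(G,X)=0$.

Suppose that $M_l$ is a lift of $M$ over $W/2^lW$ with $l\ge2$, and put $\tilde X=\End_W(M_l/4M_l)$. There is an exact sequence
$$0\to X\xrightarrow{\ \iota\ }\tilde X\xrightarrow{\ \pi\ }X\to0\qquad\mbox{with }\iota\pi=2,$$
so $\hat H^{-2}(G,\tilde X)=0$. Both $X$ and $\tilde X$ are relatively $D$-projective, as all $\hat B$-modules are. Since $2l\ge l+2$, the kernel of $\mathrm{GL}_d(W/2^{l+2}W)\to\mathrm{GL}_d(W/2^lW)$, for $d=\dim_kM$, is abelian and isomorphic to $\tilde X$. So the obstruction to lifting $M_l$ over $W/2^{l+2}W$ is a class $o\in H^2(G,\tilde X)$, and $\pi_*o$ is the obstruction to lifting it over $W/2^{l+1}W$. By Lemma \ref{lem:detect}(a), $\iota_*\pi_*o=2o=0$. The map $\iota_*$ is injective on $H^2$ because $H^1(G,X)=0$. Thus $M_l$ lifts over $W/2^{l+1}W$. Repeating this gives a lift of $M$ over $W$, contrary to our assumption.

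So $M$ has no lift over $W/4W$. By Lemma \ref{lem:detect}(b), the obstruction to such a lift is non-zero on some Klein four group $E\le D$. By (\ref{eq:klein}), $M|_E$ has an irrational summand $Y=Y_{a,m}$ with $m$ odd. Take $H$ and $M_0$ from Lemma \ref{lem:vertex}(b), so that $\Ext^1_{kH}(M_0,M_0)=0$.

Since $\Omega Y\cong Y$, we have $\Ext^1_{kE}(Y,Y)\neq0$, and hence $H=A_4$. The module $Y$ is then $H$-stable. So $a$ is an eigenvector for a generator of $H/E$, and its eigenvalue $\omega$ is a primitive cube root of unity. Let $b$ be an eigenvector for $\omega^2$. Then
$$a^2b^{-1}\cdot\mathrm{id}\ \in\ \Ext^1_{kE}(M_0,M_0)^{H/E}=\Ext^1_{kH}(M_0,M_0)=0.$$
Thus $a^2$ annihilates $\Ext^*_{kE}(Y,k)$, which in large degrees is a shift of $k[a,b]/(a^m)$. As $m$ is odd, $m=1$.

Now $Y$ extends to $A_4$, so $\Ind_E^HY$ is a sum of three uniserial modules of length $2$, and $M_0$ is one of them. Number the simple $kA_4$-modules $S_0,S_1,S_2$ so that $M_0$ has top $S_0$ and socle $S_1$. The projective cover of $S_i$ has radical layers $S_i$, $S_{i+1}\oplus S_{i-1}$, $S_i$, with indices modulo $3$. So $\Omega^2M_0$ is uniserial with factors $S_1,S_2$. Hence $\Hom_{kH}(\Omega^2M_0,M_0)\cong k$, and $\dim_k\Ext^2_{kG}(M,M)\le1$.

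Finally, let $P$ be a Sylow $2$-subgroup of $G$. By Lemma \ref{lem:vertex}(a), $M|_P$ is a summand of a sum of modules $\Ind_{P\cap{}^gE}^P({}^gY)$. Each of these is free or, by Green's indecomposability theorem, indecomposable of dimension $|P|/2$. So $|P|/2$ divides $\dim_kM$.
\end{proof}


\section{Universal deformation rings}
\label{s:udr}

We return to the notation of Section \ref{s:endo}. In particular, $\X$ is the set of ordinary irreducible characters that reduce to the Brauer character of $V$.

\begin{thm}
\label{thm:detail}
Assume Hypothesis $\ref{hyp}$ with $B$ non-local. Let $V$ be a $B$-module with $\End_{kG}(V)\cong k$, and put $R=R(G,V)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\X$ is empty, and $R\cong k$.
\item[(b)] $|\X|=1$, and $R\cong W$ or $R\cong W[[t]]/(t^2,2t)$.
\item[(c)] $|\X|=2$, and $R\cong W[[t]]/(t^2-2\mu t)$ with $0\ne\mu\in W$.
\item[(d)] $n\ge4$, $\X$ is the set of exceptional characters, and $R\cong W[[t]]/(q_n)$ or $R\cong W[[t]]/(t\,q_n,2\,q_n)$.
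\end{enumerate}
\end{thm}

\begin{proof}
We begin with the torsion. Suppose that $R$ is not free over $W$. By Proposition \ref{prop:ring}(d), the module $M=U/2U$ satisfies the assumptions of Proposition \ref{prop:rigid}, and so $\dim_kR[2]\le1$. Thus the torsion submodule of $R$ is $W/2^lW$ for some $l\ge1$. If $l\ge2$, then $U/4U$ would be a lift of $M$ over $W/4W$. Hence $l=1$.

For $s\in R$ and $\chi\in\X$, let $s_\chi\in\overline K$ be the image of $s$ under the homomorphism that corresponds to $\chi$ in Proposition \ref{prop:ring}(c). If $s$ generates the $W$-algebra $R$, the $s_\chi$ are distinct. Choose such a generator in $\m$, and put $q(t)=\prod_{\chi\in\X}(t-s_\chi)$. Let $\mathfrak a$ be the kernel of the map $W[[t]]\to R$ with $t\mapsto s$. The quotient of $R$ by its torsion is $W[[t]]/(q)$, so $(q)/\mathfrak a$ is $0$ or $k$. Therefore
\begin{equation}
\label{eq:shape}
R\cong W[[t]]/(q)\qquad\mbox{or}\qquad R\cong W[[t]]/(t\,q,2\,q).
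\end{equation}

It remains to find $q$. For a $2$-element $y\in G$, the Brauer character table of $C_G(y)$ is invertible over $W$. So there are unique $d^y_\varphi\in R$ with
\begin{equation}
\label{eq:gendec}
\theta(yh)=\sum_\varphi d^y_\varphi\,\varphi(h)\qquad\mbox{for all $2$-regular $h\in C_G(y)$,}
\end{equation}
and $(d^y_\varphi)_\chi=d^y_{\chi\varphi}$. Also, $R/(\m^2+2R)$ has dimension at most $2$ by Proposition \ref{prop:ring}(a). So any element whose image in this algebra lies outside $k$ generates $R$.

Suppose first that $\X$ contains an exceptional character. All members of $\X$ have the same degree, so $\X$ is the set of all exceptional characters by Theorem \ref{thm:bo}(b). With $\varphi$ as in that statement, put $s=d^\sigma_\varphi$. The $s_\chi$ are the distinct roots of $q_n$, so $s\in\m$ and $s$ generates $K\otimes_WR$. Choose $\chi$ with $s_\chi=\sqrt{\pm2}$. Its homomorphism maps $R$ into the ring of integers $W[s_\chi]$ of $K(s_\chi)$. Reducing modulo $2$ gives a map $R\to k[\epsilon]/(\epsilon^2)$ with $s\mapsto\epsilon$. Hence $s$ generates $R$, and (\ref{eq:shape}) holds with $q=q_n$. This is case (d).

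Now suppose that $\X$ contains no exceptional character. By Theorem \ref{thm:bo}(a) and Proposition \ref{prop:ring}(b), $s_\chi\in W$ for all $s\in R$ and $\chi\in\X$. Since $R$ is local, the class of $s_\chi$ modulo $2$ does not depend on $\chi$.

We claim that $|\X|\le2$. If not, then $\dim_kR/2R\ge3$. By Proposition \ref{prop:ring}(b), some $\theta(g)$ has image outside $k$ in $R/(\m^2+2R)$, and so generates $R$. We have $\theta(g)^2\equiv\theta(g^2)\bmod 2R$. If $g^2$ were $2$-regular, $\theta(g^2)$ would be a scalar, which would force $\dim_kR/2R\le2$. So the $2$-part $y$ of $g$ has order at least $4$. By (\ref{eq:gendec}), one of the $d^y_\varphi$ also generates $R$. The numbers $d^y_{\chi\varphi}$, $\chi\in\X$, are then distinct and congruent modulo $2$. By Theorem \ref{thm:bo}(a) they lie in $\{0,\pm1\}$, so there are at most two of them. This proves the claim.

After translating the generator $s$ by an element of $2W$, we have $q=1$, or $q=t$, or $q=t(t-2\mu)$ with $\mu\ne0$. In the first two cases, (\ref{eq:shape}) gives (a) and (b). In the third case, suppose that $R$ is not free over $W$. Then $\dim_kR/2R=3$, so $\dim_kM=3\chi(1)$ for $\chi\in\X$. By Proposition \ref{prop:rigid}, $|G|_2$ divides $2\chi(1)$. So $\chi$ has height at least $n-1$, contrary to Theorem \ref{thm:bo}(a). Thus $R$ is free, and (c) holds.
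\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Lemma \ref{lem:local} and Theorem \ref{thm:detail} give the list of rings, and (\ref{eq:tangent}) gives the value of $d^1(V)$ for each of them.

The rings $k$, $W$ and $W[D/[D,D]]$ are quotients of $WD$. If $z\in D$ is an involution and $0\neq\mu\in W$, then $\mu(1-z)$ generates a subalgebra of $WD$ isomorphic to $W[[t]]/(t^2-2\mu t)$. This subalgebra maps onto $W[[t]]/(t^2,2t)$. For $n\ge4$, the sum of the two $D$-conjugates of $\sigma$ lies in $W\langle\sigma\rangle$. The characters of $\langle\sigma\rangle$ send it to $\pm2$ and to the roots of $q_n$. It therefore generates a subalgebra isomorphic to $W[[t]]/((t^2-4)q_n)$, which maps onto both rings in (ii)(c).
\end{proof}


\end{document}
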